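\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Len}{\mathcal{L}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Immersed fillings in Riemannian manifolds]
{A sharp filling theorem for immersed hypersurfaces in Riemannian manifolds}
\author{Claude}
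\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53C20, 53C21, 57R42}
\keywords{Alexandrov immersion, Newton transformation, partial convexity,
intermediate Ricci curvature}

\begin{document}
\begin{abstract}
Let $N^{n+1}$, $n\ge2$, be a complete Riemannian manifold with
$\Ric_{n-1}\ge-(n-1)a^2$, $a\ge0$. We prove that every closed cooriented
immersed hypersurface whose first Newton transformation exceeds $(n-1)a$
bounds a unique compact immersed manifold. The hypotheses are sharp.
In nonnegative curvature this extends a filling theorem of Gromov to the
optimal range. The method also covers Cartan--Hadamard manifolds and all
simply connected symmetric spaces, and it generalizes the filling theorems
of You and Zhang in Euclidean space and of Alencar and Batista in cylinders.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

In \emph{Plateau--Stein manifolds} \cite[\S\,5.3(c)]{Gromov2014}, Gromov
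stated that a closed cooriented hypersurface immersed in a complete
$(n+1)$-manifold of nonnegative sectional curvature bounds a compact
immersed manifold, provided that its principal curvatures
$\kappa_1\le\dots\le\kappa_n$ satisfy $\kappa_1+\dots+\kappa_q>0$ for some
$q\le n/2$. The condition weakens as $q$ grows, and for $q=n$ the
conclusion is false. This leaves the following question.

\begin{question}\label{q:gromov}
Does Gromov's conclusion hold for $q=n-1$?
\end{question}

Several cases are known. Eschenburg \cite[Theorem~A]{Eschenburg1986},
following Gromov, proved the case $q=1$, which answers the question for
$n=2$. In Euclidean space, Huisken and Sinestrari
\cite{HuiskenSinestrari2009} treated $q=2$, $n\ge3$, and You and Zhang
\cite{YouZhang2026} reached $q=n-1$. Together with the rigidity argument of
Ros and Pinkall \cite{Ros1987}, their theorem proves Yau's conjecture on
immersed hypersurfaces of constant scalar curvature. A later version, by
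Yau, You and Zhang \cite{YauYouZhang2026}, allows the sum to vanish.
Alencar and Batista \cite[Theorem~B]{AlencarBatista2026} then proved
existence and uniqueness of the filling for $q=n-1$ in cylinders
$\Sigma\times J$ with metric $g_\Sigma+\lambda^2dt^2$.

The constructions of You--Zhang and Alencar--Batista sweep the hypersurface
by a totally geodesic foliation. A general manifold has no such foliation,
and to our knowledge Question~\ref{q:gromov} has remained open for $n\ge3$,
even in the round sphere. We answer it in all dimensions.

\begin{theorem}\label{thm:nonnegative}
Let $N^{n+1}$, $n\ge2$, be complete with nonnegative sectional curvature.
Every closed cooriented immersion $F:M^n\to N$ with
$\kappa_1+\dots+\kappa_{n-1}>0$ bounds a unique compact immersed manifold.
\end{theorem}

This is a case of a comparison theorem, for which we need some notation.
Manifolds and maps are smooth, $(N^{n+1},g)$ is connected, $n\ge2$, and
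$M^n$ is closed and nonempty. If $\nu$ is the unit normal of a cooriented
immersion $F:M\to N$, put
$$
 A=\nabla\nu,\qquad H=\tr A,\qquad P_1=H\Id-A.
$$
The least eigenvalue of the first Newton transformation $P_1$ is
$\kappa_1+\dots+\kappa_{n-1}$. The letter $E$ always denotes an
$(n-1)$-dimensional tangent subspace, and $\tr_E$ is the trace of a
symmetric form over it. Thus $P_1\ge\lambda$ means that $\tr_EA\ge\lambda$
for all $E\subset TM$. For a unit vector $v$, let
$R_v(X,X)=\langle R(X,v)v,X\rangle$. We write $\Ric_{n-1}\ge\lambda$ if
$\tr_ER_v\ge\lambda$ whenever $E\perp v$. This condition on sums of $n-1$
sectional curvatures is the intermediate Ricci condition closest to a bound
on $\Ric=\Ric_n$.

\begin{definition}\label{def:filling}
A \emph{filling} of $F$ is a compact manifold $W^{n+1}$ with
$\partial W=M$ and no closed component, together with an immersion
$G:W\to N$ such that $G|_M=F$ and $\nu$ points outward. Two fillings are
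\emph{isomorphic} if they are related by a diffeomorphism that is the
identity on $M$ and commutes with the maps to $N$. Uniqueness is always
meant up to isomorphism.
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{thm:comparison}
Let $N$ be complete, let $a\ge0$, and suppose that
$$
 \Ric_{n-1}\ge-(n-1)a^2\quad\text{on }N,\qquad
 P_1\ge(n-1)a\quad\text{on }M.
$$
Then $F$ has a unique filling in each of the following cases:
\begin{enumerate}
\item[(i)] $P_1>(n-1)a$ everywhere;
\item[(ii)] $\Ric_{n-1}>-(n-1)a^2$ everywhere;
\item[(iii)] $a>0$, and $A\equiv a\Id$ on no component of $M$.
\end{enumerate}
\end{theorem}

Every closed manifold satisfies the ambient hypothesis for some $a$. In the
round sphere, case (ii) shows that $P_1\ge0$ suffices. The theorem is
sharp in several respects. The constant $(n-1)a$ cannot be lowered, and
$P_1>0$ cannot be relaxed to $P_1>-\eps H$ in any ambient manifold. For
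$n\ge3$, the condition $\Ric_{n-1}\ge0$ cannot be replaced by $\Ric>0$. The
exception in (iii) occurs, and (iii) is false for $a=0$.

Negative curvature can also be compensated by a convex weight.

\begin{theorem}\label{thm:weighted}
Let $N$ be complete, let $a\ge0$, and let $f\ge1$ be a smooth function on
$N$ such that
\begin{alignat}{2}
 \tr_E(\nabla^2f+fR_v)&\ge-(n-1)a^2f^3
   &\qquad&\text{whenever }|v|=1,\ E\perp v,\label{eq:ambient}\\
 P_1&\ge(n-1)af&&\text{on }M.\label{eq:boundary}
\end{alignat}
If one of the two inequalities is everywhere strict, then $F$ has a unique
filling.
\end{theorem}

It follows that $P_1\ge0$ suffices in every Cartan--Hadamard manifold, which
includes the Euclidean theorem of \cite{YauYouZhang2026}. It also follows
that $P_1>0$ suffices in every simply connected symmetric space, and we
determine exactly those in which $P_1\ge0$ suffices. A local form of
Theorem~\ref{thm:weighted} extends the theorem of Alencar and Batista from
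totally geodesic slices to slices with $P_1\ge0$.

Hypotheses of the shape used in Theorem~\ref{thm:comparison} appear in work
on curvature flows. Andrews \cite{Andrews1994} contracted hypersurfaces with
$\kappa_1>a$ in manifolds of sectional curvature at least $-a^2$. Brendle and
Huisken \cite{BrendleHuisken2017} studied embedded boundaries with
$\kappa_1+\kappa_2>2a$ when $\Ric_2\ge-2a^2$. The theorems of Sha and Wu
\cite{Sha1986,Wu1987} describe a filling once it exists: in
Theorem~\ref{thm:nonnegative} it has the homotopy type of a complex of
dimension at most $n-2$. Gromov's earlier Euclidean filling theorem
\cite[\S\,1/2]{Gromov1991} counts nonnegative principal curvatures. That
hypothesis is of a different kind and is not covered here.

The proof builds the filling inward from $M$, by increasing distance to the
boundary. The use of inward equidistants goes back to Gromov and Eschenburg,
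and the distance in the metric $f^{-2}g$ is the one used by Brendle
\cite{Brendle2013} for the mean curvature. The difficulty is to decide which
sheets of the advancing front belong together, when the manifold in which
they should meet does not yet exist.

We settle this by a local argument. Behind each point of the front, the part
already built contains the outside of a strictly $(n-1)$-convex barrier. We
show that the outsides of two nearby barriers overlap in an essentially
connected set, and that the outsides of any three have a common point.
Agreement of sheets is therefore an equivalence relation, and a ball of
uniform radius can be attached at every point of the front at once. This
resembles the extension of complex spaces across a pseudoconcave boundary
\cite{Rossi1965}. It needs no genericity, smoothing or surgery.

Section~\ref{sec:barriers} constructs the barriers, and
Section~\ref{sec:extension} proves the extension step. The filling theorems
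are proved in Section~\ref{sec:global}. Section~\ref{sec:sharpness} contains
the examples, and Section~\ref{sec:applications} the applications.

\section{Collars and barriers}\label{sec:barriers}

In Sections~\ref{sec:barriers}--\ref{sec:global}, $N$ is complete, and
$f\ge1$ and $a\ge0$ are fixed. Put
$$
 b=\min_M\frac{\kappa_1+\dots+\kappa_{n-1}}{(n-1)\,f\circ F}.
$$
We assume \eqref{eq:boundary}, that is, $b\ge a$. Lengths, balls and
Hessians refer to $g$. The \emph{weighted length} of a path $\alpha$ is
$\Len(\alpha)=\int|\alpha'|/f$.

\subsection{Partial fillings}

Let $W^{n+1}$ be a possibly noncompact manifold with boundary $M$, and let
$G:W\to N$ be an immersion extending $F$ with $\nu$ outward. Pull back $g$
and $f$ to $W$. The \emph{depth} $d(w)$ of a point is the infimum of the
weighted lengths of paths in $W$ from $M$ to $w$. It is a $1$-Lipschitz
function.

\begin{definition}
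We call $(W,G)$ a \emph{partial filling of depth} $T\in(0,\infty]$ if $d<T$
on $W$ and $\{d\le s\}$ is compact for every $s<T$.
\end{definition}

A filling is a partial filling of depth $\infty$, and a partial filling with
$\sup d<T$ is a filling. For small $T_0>0$, the inward normal exponential
map of $f^{-2}g$ makes $M\times[0,T_0)$ a partial filling of depth $T_0$, on
which $d$ is the second coordinate. We say that $W$ \emph{contains the
collar} if $\{d<T_0\}$ is isomorphic to it. Any given filling contains the
collar when $T_0$ is small enough.

For $p\in M$, let $\gamma_p:[0,\infty)\to N$ be the geodesic of $f^{-2}g$
with $\gamma_p(0)=F(p)$ and $\gamma_p'(0)=-\nu(p)$, parameterized by
$g$-arclength. By compactness of the sublevel sets, each point of a partial
filling is reached from $M$ by a path of least weighted length. This path is
a lift of some $\gamma_p|_{[0,l]}$. We call it a \emph{minimizing segment}
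of length $l$.

\subsection{The second variation}

Let $\gamma=\gamma_p|_{[0,l]}$ and $\tau(s)=\int_0^sf\circ\gamma$. Take
orthonormal normal fields $e_1,\dots,e_{n-1}$ along $\gamma$, parallel in
the normal bundle, and a function $\varphi$ on $[0,l]$. For each $i$, choose
a variation with field $\varphi e_i$ whose initial point moves on the sheet
of $F$ through $p$, and whose terminal point moves along a possibly constant
$g$-geodesic. Let $\Len_i''$ be the second derivative of its weighted length.

\begin{lemma}\label{lem:variation}
If \eqref{eq:ambient} holds along $\gamma$, then
\begin{equation}\label{eq:variation}
 \frac1{n-1}\sum_i\Len_i''\le-(b-a)\varphi(0)^2-a\varphi(l)^2
 +\int_0^{\tau(l)}\Bigl(\frac{d\varphi}{d\tau}+a\varphi\Bigr)^2d\tau.
\end{equation}
The inequality is strict if \eqref{eq:ambient} is strict and
$\varphi\not\equiv0$.
\end{lemma}

\begin{proof}
With $\mu=1/f$, the geodesic equation is $(\mu\gamma')'=\nabla\mu$. For a
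variation with normal field $V$ and acceleration $Z$, it gives
\begin{align*}
 \Len''=\bigl[\mu\langle Z,\gamma'\rangle\bigr]_0^l+\int_0^l\Bigl(
 &\mu|(V')^\perp|^2-\mu R_{\gamma'}(V,V)\\
 &+\nabla^2\mu(V,V)+2\langle\nabla\mu,V\rangle\langle V',\gamma'\rangle
 \Bigr)ds.
\end{align*}
Since $\langle V',\gamma'\rangle=-\langle\nabla\mu,V\rangle/\mu$, the last
two terms add up to $-f^{-2}\nabla^2f(V,V)$. The boundary term vanishes at
$l$ and contributes $-A(V,V)/f$ at $0$. Hence
$$
 \Len_i''=-\frac{\varphi(0)^2A(e_i,e_i)}{f(F(p))}+\int_0^l\Bigl(
 \frac{\varphi'^2}{f}-\frac{\varphi^2}{f^2}
 (\nabla^2f+fR_{\gamma'})(e_i,e_i)\Bigr)ds.
$$
By \eqref{eq:ambient} and $d\tau=f\,ds$, the average over $i$ is at most
$$
 -b\varphi(0)^2+\int_0^{\tau(l)}
 \Bigl(\Bigl(\frac{d\varphi}{d\tau}\Bigr)^2+a^2\varphi^2\Bigr)d\tau.
$$
Completing the square yields \eqref{eq:variation}.
\end{proof}

\begin{corollary}\label{cor:length}
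If $b>a$, then a minimizing segment along which \eqref{eq:ambient} holds has
length at most $1/(b-a)$.
\end{corollary}

\begin{proof}
Take $\varphi=e^{-a\tau}(1-\tau/\tau(l))$. Minimality gives
$\Len_i''\ge0$, so $b-a\le1/\tau(l)\le1/l$.
\end{proof}

The other choice that we need is
\begin{equation}\label{eq:test}
 \varphi=e^{a(\tau(l)-\tau)}.
\end{equation}
Here $\varphi(l)=1$, and the right-hand side of \eqref{eq:variation} is at
most $-b$.

\subsection{Uniform barriers}

The following lemma combines the usual upper barriers for a distance
function with a lifting property.

\begin{lemma}[Barriers]\label{lem:barrier}
Assume $b>0$, and fix $T_0$ and $L$. There are $r,k,c,\Lambda>0$ with the
following property. Let $W$ be a partial filling of depth $T\ge T_0$
containing the collar. Let $w\in W$, with $d(w)>T_0/3$, be the endpoint of a
minimizing segment of length at most $L$ along which \eqref{eq:ambient}
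holds, and put $x=G(w)$. Then there is a smooth function $\ell_w$ on
$B(x,r)$, depending only on the segment, such that:
\begin{enumerate}
\item[(a)] $\ell_w(x)=d(w)$ and $|\nabla\ell_w|\le2$;
\item[(b)] $u_w=e^{-k\ell_w}$ satisfies $|\nabla u_w|\le\Lambda$ and
$\tr_E\nabla^2u_w>4(n-1)c$ for all $E$;
\item[(c)] on $\Omega_w=\{\ell_w<T\}$ there is a continuous section
$\sigma_w:\Omega_w\to W$ of $G$ with $\sigma_w(x)=w$ and
$d\circ\sigma_w\le\ell_w$.
\end{enumerate}
The number $r$ may be taken arbitrarily small.
\end{lemma}

\begin{proof}
Let $\tilde\gamma$ be the segment and $\gamma=\gamma_p|_{[0,l]}$ its image.
For $\xi\in T_xN$, let $e_\xi$ be the parallel section of the normal bundle
of $\gamma$ whose value at $l$ is the normal part of $\xi$. With $\varphi$
as in \eqref{eq:test}, set
$$
 V_\xi=\varphi e_\xi+\frac sl\langle\xi,\gamma'(l)\rangle\gamma',\qquad
 p_\xi=\exp^M_pV_\xi(0).
$$
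For small $\xi$, the vector
$\zeta_\xi=\exp_{F(p)}^{-1}F(p_\xi)-V_\xi(0)$ is $O(|\xi|^2)$. Extend it
along $\gamma$ by parallel transport, and define
$$
 Y_\xi=V_\xi+(1-s/l)\zeta_\xi,\qquad
 \alpha_\xi(s)=\exp_{\gamma(s)}Y_\xi(s),\qquad
 \ell_w(\exp_x\xi)=\Len(\alpha_\xi).
$$
The path $\alpha_\xi$ runs from $F(p_\xi)$ to $\exp_x\xi$, and
$\alpha_0=\gamma$. The construction is smooth in $(p,l)$, which ranges over
the compact set $M\times[T_0/3,L]$. Thus the functions $\ell_w$ are defined
on balls of a fixed radius and have uniformly bounded $C^3$ norms. The first
variation gives $\nabla\ell_w(x)=\gamma'(l)/f(x)$, so (a) holds for small
$r$.

By Lemma~\ref{lem:variation}, $\tr_E\nabla^2\ell_w\le-(n-1)b$ at $x$
whenever $E\perp\nabla\ell_w$. For arbitrary $E\subset T_xN$, let
$\vartheta$ be the norm of the projection of $\nabla\ell_w$ to $E$. Since
$|\nabla\ell_w(x)|$ is bounded below uniformly, there is a uniform $C$ with
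$\tr_E\nabla^2\ell_w\le-(n-1)b+C\vartheta$. For large $k$ we obtain, at $x$,
$$
 \tr_E\nabla^2u_w\ge ku_w\bigl(k\vartheta^2-C\vartheta+(n-1)b\bigr)
 \ge\tfrac12(n-1)bk\,e^{-kL}.
$$
The $C^3$ bound now gives (b) after $r$ is decreased.

For (c), we lift $\alpha_\xi$ starting at $p_\xi$. Put $\eta=T_0/20$, and
let $s_*$ be the parameter at which the remaining weighted length of
$\gamma$ is $\eta$. On $[0,s_*]$ the depth of $\tilde\gamma$ is less than
$T-\eta$. Where it is at least $\eta$, the ball of radius $\eta/2$ about
$\tilde\gamma(s)$ is relatively compact in the interior of $W$. Where it is
at most $2\eta$, we are in the fixed collar, which $\alpha_\xi$ enters
transversally. Hence, for $r$ small independently of $W$, the path
$\alpha_\xi|_{[0,s_*]}$ has the lift
$\exp_{\tilde\gamma(s)}(dG^{-1}Y_\xi(s))$, computed near $s=0$ in a slight
outward extension of the collar. This lift stays within $\eta/2$ of
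$\tilde\gamma$ and meets $M$ only at $p_\xi$.

For small $r$, the rest of $\alpha_\xi$ has weighted length less than
$2\eta$. Its lift starts at depth greater than $T_0/3-2\eta>2\eta$, so it
cannot reach $M$. If $y=\exp_x\xi\in\Omega_w$, the lift also stays in the
compact set $\{d\le\ell_w(y)\}$. It therefore exists on all of $[0,l]$. Its
endpoint $\sigma_w(y)$ depends continuously on $y$ and has the stated
properties.
\end{proof}

\section{Extension through a level of the depth}\label{sec:extension}

\subsection{A local intersection lemma}

The next lemma is where the exponent $n-1$ is used. The minimum of $j$
functions loses at most $j-1$ directions of convexity, and we need $j=3$.

\begin{lemma}[Intersections]\label{lem:intersection}
Let $\overline B=\overline B(x,r)$ be a ball of radius less than the
injectivity radius at $x$, on which $\varrho=\dist(x,\cdot)$ satisfies
$\nabla^2\varrho^2\le4g$. Let $c>0$ and $t\in\R$. Let $u_1,u_2,u_3$ be smooth
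near $\overline B$, with $\tr_E\nabla^2u_i>4(n-1)c$ for all $E$.
\begin{enumerate}
\item[(a)] If $u_i(x)>t-cr^2$ for $i=1,2,3$, then $u_1,u_2,u_3>t$ at some
point of $\overline B$.
\item[(b)] Suppose that $u_1,u_2>t-cr^2/2$ on $\overline B(x,r')$, where
$r'\le r/2$. Then any two points of $\overline B(x,r')$ at which
$u_1,u_2>t$ are joined by a path in $\overline B$ on which $u_1,u_2>t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\{2,3\}$ and large $m$, put
$v=-m^{-1}\log\sum_{i\le j}e^{-mu_i}$. Then $v\le\min_iu_i$, and
$v\to\min_iu_i$ uniformly as $m\to\infty$. With the positive weights
$\omega_i=e^{-m(u_i-v)}$, whose sum is one,
$$
 \nabla^2v=\sum_i\omega_i\nabla^2u_i-m\sum_i\omega_i(du_i-dv)^2.
$$
The second sum vanishes on the subspace where $du_1=\dots=du_j$, which has
dimension at least $n+2-j$. Every $E$ in that subspace satisfies
$\tr_E\nabla^2v>4(n-1)c$. Consequently, at each point, $\nabla^2v>4cg$ on a
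line if $j=3$, and on a $2$-plane if $j=2$.

For (a), take $j=3$. The function $v-c\varrho^2$ has no interior local
maximum. Hence $v\ge v(x)+cr^2$ somewhere on $\partial B$, and this exceeds
$t$ for large $m$.

For (b), take $j=2$, and let $y_0,y_1$ be the two points. Choose $m$ so
that $v(y_0),v(y_1)>t$ and $v>t-cr^2/2$ on $\overline B(x,r')$. By Sard's
theorem we may increase $t$ slightly, keeping these inequalities, so that it
is a regular value of $v|_{\partial B}$. Let $\chi$ be a smooth convex
function, vanishing near $(-\infty,0]$, with $0\le\chi'\le1$ and
$\chi(s)\ge s-cr^2/4$. For $\theta\in[0,1]$ set
$$
 v_\theta=v+\theta\chi(cr^2-c\varrho^2),\qquad
 X_\theta=\{v_\theta>t\}\cap\overline B,\qquad
 Y_\theta=\{v_\theta\ge t\}\cap\overline B.
$$
These sets increase with $\theta$, and $X_1\supset\overline B(x,r')$.
Moreover, $v_\theta=v$ near $\partial B$, and
$\nabla^2v_\theta\ge\nabla^2v-4cg$ is positive on a $2$-plane at every
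point.

We claim that each $z\in Y_\theta$ has arbitrarily small neighborhoods in
$\overline B$ whose intersection with $X_\theta$ is nonempty and connected.
This is clear if $v_\theta(z)>t$, if $z$ is an interior regular point, or if
$z\in\partial B$. At an interior critical point with $v_\theta(z)=t$, choose
coordinates $(\xi,\eta)\in\R^2\times\R^{n-1}$ centered at $z$ in which
$v_\theta$ is strictly convex in $\xi$. Take a small closed disk
$D\subset\R^2$, and then a ball $D'\subset\R^{n-1}$ so small that
$v_\theta>t$ on the connected set $\partial D\times D'$. By convexity, every
point of $D\times D'$ is joined to $\partial D\times D'$ by a segment with
$\eta$ fixed on which $v_\theta$ does not decrease. This proves the claim.

The claim assigns a component of $X_\theta$ to each point of $Y_\theta$, and
the assignment is locally constant. Thus two points of $X_\theta$ that lie
in one connected subset of $Y_\theta$ are joined by a path in $X_\theta$.

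Let $\Theta$ be the set of $\theta$ for which $y_0$ and $y_1$ are joined in
$X_\theta$. It is a relatively open interval of $[0,1]$ containing $1$. Put
$\theta_0=\inf\Theta$. As $\theta\downarrow\theta_0$, the components of
$Y_\theta$ containing $y_0$ and $y_1$ form a nested family of compact
connected sets. Their intersection is connected and lies in $Y_{\theta_0}$.
Hence $\theta_0\in\Theta$, which forces $\theta_0=0$. Since
$u_1,u_2\ge v>t$ on $X_0$, this proves (b).
\end{proof}

\subsection{The extension}

\begin{proposition}\label{prop:extension}
Assume $b>0$, and fix $T_0$ and $L$. There is $\eps>0$ with the following
property. Let $W$ be a partial filling of finite depth $T\ge T_0$ containing
the collar. Suppose that every minimizing segment in $W$ has length at most
$L$, and that \eqref{eq:ambient} holds on $G(W)$. Then $W$ is the subset
$\{d<T\}$ of a partial filling $W'$ of depth $T+\eps$. If $W$ is also the
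subset $\{d<T\}$ of a filling $W_1$, then $W'$ is isomorphic to
$\{d<T+\eps\}\subset W_1$.
\end{proposition}

\begin{proof}
Let $K$ be the closed $(L+1)$-neighborhood of $F(M)$, which is compact. Take
the constants of Lemma~\ref{lem:barrier}, with $r<1$ so small that balls of
radius at most $r$ centered in $K$ are strongly convex and satisfy the
assumptions of Lemma~\ref{lem:intersection}. Choose $\rho,\delta>0$ with
$$
 \rho\le\frac r8,\qquad 3\Lambda\rho\le\frac{cr^2}8,\qquad
 2\delta\le\rho,\qquad 2\Lambda\delta\le c\rho^2,\qquad
 \delta<\frac{T_0}{24},
$$
and put $\eps=\delta/\max_Kf$. None of these numbers depends on $W$ or $T$.
Let $U=\{d>T_0/3\}$. For each $w\in U$ choose a minimizing segment, and
hence $u_w$ and $\sigma_w$. With $t=e^{-kT}$ we have $\Omega_w=\{u_w>t\}$.

\smallskip\noindent\emph{1. The relation between sheets.}
Call $w,w'\in U$ \emph{close} if $\dist(Gw,Gw')<2\delta$. If $w_1,w_2,w_3$
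are pairwise close, then $u_{w_i}(Gw_1)>t-c\rho^2$.
Lemma~\ref{lem:intersection}(a), with radius $\rho$, gives a point
\begin{equation}\label{eq:triple}
 y\in\Omega_{w_1}\cap\Omega_{w_2}\cap\Omega_{w_3},\qquad
 \dist(y,Gw_i)\le2\rho\quad(i=1,2,3).
\end{equation}
In particular, for close $w,w'$ the set
$$
 I(w,w')=\Omega_w\cap\Omega_{w'}\cap\overline B(Gw,2\rho)
$$
is nonempty. On $\overline B(Gw,2\rho)$ both $u_w$ and $u_{w'}$ exceed
$t-cr^2/8$. By Lemma~\ref{lem:intersection}(b), with radius $r/2$, the set
$I(w,w')$ lies in one component of $\Omega_w\cap\Omega_{w'}$. Two continuous
sections of $G$ over a connected set agree everywhere or nowhere. We may
therefore define
\begin{center}
$w\approx w'$ if $w,w'$ are close and $\sigma_w=\sigma_{w'}$ at one, hence
every, point of $I(w,w')$.
\end{center}
Evaluating the sections at the point \eqref{eq:triple} shows that $\approx$
is symmetric, and transitive on pairwise close triples. It has three further
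properties.
\begin{enumerate}
\item[(R1)] If $w\approx w'$ and $Gw=Gw'$, then $w=w'$.
\item[(R2)] Every $w'$ sufficiently near $w$ in $W$ satisfies $w'\approx w$.
\item[(R3)] If $w\approx w'$, then $|d(w)-d(w')|\le4\delta$.
\end{enumerate}
For (R1), evaluate at $Gw$. For (R2), note that $w'=\sigma_w(Gw')$ when $w'$
is near $w$, and evaluate at $Gw'$. For (R3), suppose that
$d(w)+4\delta<d(w')$. Then $\ell_w(Gw')\le d(w)+4\delta<T$, so
$Gw'\in I(w,w')$ and $w'=\sigma_w(Gw')$. Lemma~\ref{lem:barrier}(c) gives
$d(w')\le d(w)+4\delta$, a contradiction.

\smallskip\noindent\emph{2. Attaching balls.}
For each $w$ with $d(w)>2T_0/3$, take a separate copy $B_w$ of
$B(Gw,\delta)$. Map the disjoint union $W\sqcup\bigsqcup_wB_w$ to $N$ by $G$
and the inclusions. Give the points of $B_w$ the label $w$, and give each
$z\in U$ the label $z$. Identify two labeled points when they have the same
image in $N$ and their labels are related by $\approx$. The labels of points
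with the same image are pairwise close, so this is an equivalence relation.
Let $\widehat W$ be the quotient.

By (R1), each of the pieces $W$ and $B_w$ injects into $\widehat W$. Two
balls are either identified over the whole intersection of their images or
not identified at all. The piece $W$ is identified with $B_w$ along
$$
 O_w=\{z\in U: Gz\in B(Gw,\delta),\ z\approx w\}.
$$
By (R2) and transitivity, $O_w$ is open and closed in
$U\cap G^{-1}(B(Gw,\delta))$. By (R3) it lies in $\{d>T_0/2\}$, so it is
also closed in $G^{-1}(B(Gw,\delta))$.

Thus all identifications take place along open sets, and two distinct points
of $\widehat W$ with the same image have disjoint neighborhoods. Points with
different images are separated in $N$. Hence $\widehat W$ is a Hausdorff
manifold with boundary $M$, it contains $W$ as an open subset, and $G$
extends to an immersion of $\widehat W$. The center of $B_w$ is the point
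$w$.

\smallskip\noindent\emph{3. Compactness of the sublevel sets.}
Let $\hat d$ be the depth in $\widehat W$. For $s_1<T$, the set
$\{d\le s_1\}\subset W$ is compact, hence closed in $\widehat W$. A path
from $M$ that leaves $\{d<s_1\}$ therefore does so first at a point $w$ with
$d(w)=s_1$, after weighted length at least $s_1$. It follows that
$\hat d=d$ on $W$ and that $W=\{\hat d<T\}$.

Given $s<T+\eps$, choose $s_1\in(2T_0/3,T)$ and $\eps_1\in(0,\eps)$ with
$s<s_1+\eps_1$. Put $\delta_1=\eps_1\max_Kf<\delta$. Consider a path from
$M$ of weighted length less than $s_1+\eps_1$. If it leaves $\{d<s_1\}$ at
$w$, then its remainder stays in the closed $\delta_1$-ball of $B_w$. By
(R2), for all $w'$ near $w$ the closed $\delta_1$-ball of $B_{w'}$ lies in
one compact subset of $B_w$. Since $\{d=s_1\}$ is compact, the closed set
$\{\hat d\le s\}$ lies in a finite union of compact sets. Therefore
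$W'=\{\hat d<T+\eps\}$ is the required partial filling.

\smallskip\noindent\emph{4. Comparison with a given filling.}
Apply Lemma~\ref{lem:barrier} to $W_1$, as a partial filling of depth
$\infty$, with the same segments. Lifting the same paths extends each
$\sigma_w$ to a section $\bar\sigma_w:B(Gw,r)\to W_1$. An intersection of
two of these balls is convex. Hence, for close $w,w'$, the relation
$w\approx w'$ holds if and only if $\bar\sigma_w=\bar\sigma_{w'}$ at one,
equivalently every, point of that intersection. Also,
$d>T_0/3$ on $\bar\sigma_w(B_w)$. The inclusion of $W$ and the maps
$\bar\sigma_w|_{B_w}$ thus define an open embedding $\widehat W\to W_1$ over
$N$. By the argument of Step~3, its image contains every path from $M$ of
weighted length less than $T+\eps$. So it maps $W'$ onto $\{d<T+\eps\}$.
\end{proof}

\section{Proof of the filling theorems}\label{sec:global}

We first iterate the extension step. For later use, we require
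\eqref{eq:ambient} only in the region that the construction can reach.

\begin{proposition}\label{prop:iteration}
Let $0<T_*<\infty$, and suppose that \eqref{eq:ambient} holds at all points
of $N$ at weighted distance less than $T_*$ from $F(M)$. Assume either that
$b>a$, or that $b=a>0$ and $f=1$. Then $F$ has a partial filling of depth
$T_*$. Any two fillings of $F$ on which $d<T_*$ are isomorphic.
\end{proposition}

\begin{proof}
Put $L=1/(b-a)$ in the first case and $L=T_*$ in the second. In a partial
filling of depth at most $T_*$, all minimizing segments have length at most
$L$; in the first case this is Corollary~\ref{cor:length}. Start from a
collar with $T_0<T_*$. Finitely many applications of
Proposition~\ref{prop:extension}, all with the same $\eps$, reach a depth of
at least $T_*$. We then restrict to $\{d<T_*\}$.

Given two fillings, choose $T_0$ so that both contain the collar. The last
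assertion of Proposition~\ref{prop:extension} identifies each successive
partial filling with the corresponding sublevel set in either of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Suppose first that \eqref{eq:boundary} is strict, so that $b>a$. By
Corollary~\ref{cor:length}, $d\le1/(b-a)$ on every partial filling. For
$T_*>1/(b-a)$, Proposition~\ref{prop:iteration} therefore gives a filling
and shows that it is unique.

Now suppose that \eqref{eq:ambient} is strict. For small $s>0$, the slice
$\{d=s\}$ of the collar is a cooriented immersion $F_s$, with second
fundamental form $-f\nabla^2d$. The depth is at most the weighted length of
any path from $M$. So the strict form of Lemma~\ref{lem:variation}, with
$\varphi$ as in \eqref{eq:test}, gives $\tr_E\nabla^2d<-(n-1)a$ for $E$
tangent to the slice. Thus $F_s$ satisfies \eqref{eq:boundary} strictly.
Attaching $M\times[0,s]$ to its filling gives a filling of $F$. Conversely,
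removing $\{d<s\}$ from two fillings of $F$ gives two fillings of $F_s$ when
$s$ is small. An isomorphism between them extends by the identity over the
collar.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:comparison} and~\ref{thm:nonnegative}]
Cases (i) and (ii) are Theorem~\ref{thm:weighted} with $f=1$, and
Theorem~\ref{thm:nonnegative} is case (i) with $a=0$.

In case (iii), uniqueness follows from Proposition~\ref{prop:iteration}. For
existence we may assume that $M$ is connected. Apply
Proposition~\ref{prop:extension} with $f=1$ and $L=1,2,\dots$ in turn, each
time continuing from the preceding partial filling up to depth $L$. The
union $W$ is a partial filling of depth $\infty$. It is thus a complete
connected manifold with boundary $M$. Averaging the hypotheses over $E$ gives
$\Ric\ge-na^2$ on $W$ and $H\ge na$ on $M$.

By a theorem of Kasue \cite[Theorem~C]{Kasue1983}, see also
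\cite{CrokeKleiner1992}, a complete connected noncompact manifold with
compact boundary that satisfies these two inequalities is isometric to
$[0,\infty)\times M$ with the metric $ds^2+e^{-2as}g_M$. Its boundary then
has $A\equiv a\Id$, which is excluded. Hence $W$ is compact.
\end{proof}

\section{Sharpness}\label{sec:sharpness}

Let $D\subset N$ be a compact domain diffeomorphic to $D^2\times\Sigma$,
with $\Sigma^{n-1}$ closed. The associated \emph{doubled tube} is the double
covering of $\partial D=S^1\times\Sigma$ in the circle factor, cooriented by
the outward normal of $D$.

\begin{lemma}\label{lem:tube}
A doubled tube has no filling.
\end{lemma}

\begin{proof}
If $G:W\to N$ were a filling, then $G$ would be a covering over
$\operatorname{int}D$, being a proper local diffeomorphism there. A circle
$S^1\times\{z\}$, pushed slightly into $D$, is contractible in
$\operatorname{int}D$. But its lift to the collar of $M$ is not closed.
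\end{proof}

\begin{example}[The convexity condition]
In any $N$, take the doubled tube of small radius $s$ about an embedded
$(n-1)$-sphere in a coordinate ball. One principal curvature is
$s^{-1}+O(1)$ and the others are bounded. Thus $H>0$ and $P_1>-\eps H$ for
any given $\eps>0$ when $s$ is small. In particular, $q=n-1$ is the largest
possible value in Gromov's statement.
\end{example}

\begin{example}[The constant]
Let $\Sigma^{n-1}$ be a closed hyperbolic manifold, or a circle if $n=2$.
The metric $ds^2+\sinh^2\!s\,d\vartheta^2+\cosh^2\!s\,g_\Sigma$ on
$\R^2\times\Sigma$ is complete with curvature $-1$. The doubled tube of
radius $s$ has $P_1\ge(n-1)\tanh s$. Hence, for $a=1$, no constant smaller
than $n-1$ suffices. At the threshold, a slice of the cusp
$(\R\times T^n,\,ds^2+e^{2s}g_{T^n})$ has $A=\Id$ and is not
null-homologous. So the exception in Theorem~\ref{thm:comparison}(iii) is
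necessary.
\end{example}

\begin{example}[The ambient condition]
For $n\ge3$, equip $S^2\times S^{n-1}$ with the metric
$g_{S^2}+(1-\eps\cos s)^2g_{S^{n-1}}$, where $s$ is the distance from a pole
of $S^2$. Its Ricci curvature is positive for small $\eps>0$. The doubled
tube $\{s=\pi/4\}$ has $A>0$ and has no filling.
\end{example}

\begin{example}[The borderline for $a=0$]
Strictness on an open set does not suffice, even for convex spheres in
nonnegative sectional curvature. Compare
\cite[Section~6]{AlencarBatista2026} for the failure of $P_1\ge0$ in
cylinders. Give $\R^n$ a smooth metric $dz^2+h(z)^2g_{S^{n-1}}$, where $h$
is concave, $h'>0$ on $[0,1)$, and $h'=0$ on $[1,\infty)$. The product
$N=\R^n\times\R$ has nonnegative sectional curvature.

In the $(z,t)$-plane, insert two small inner loops at $(\pm10,0)$ into the
circle of radius $10$. We can do this so that the resulting curve $\Gamma$
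has positive curvature, has rotation number $3$, and is symmetric under
$z\mapsto-z$. Rotating it gives an immersed sphere in $N$. Its principal
curvatures are the curvature of $\Gamma$ and $\nu_zh'/h$. Thus $A\ge0$
everywhere, and $A>0$ where $z<1$. Over a flat plane through the axis of
rotation, a filling would restrict to a compact connected flat surface
bounded by $\Gamma$. By the Gauss--Bonnet formula, that surface would have
Euler characteristic $3$, which is impossible.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Convex functions and symmetric spaces}

The first application concerns the strictly $(n-1)$-plurisubharmonic
exhaustions of \cite{HarveyLawson2013}. On a Cartan--Hadamard manifold, the
squared distance from a point is such a function.

\begin{corollary}\label{cor:exhaustion}
Let $N$ be complete and admit a smooth proper function $\phi\ge0$ with
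$\tr_E\nabla^2\phi>0$ for all $E$. Then every closed cooriented immersion
with $P_1\ge0$ has a unique filling.
\end{corollary}

\begin{proof}
Let $f=e^{\theta(\phi)}$, with $\theta,\theta',\theta''\ge0$. Then
$\nabla^2f\ge f\theta'(\phi)\nabla^2\phi$. Since $\phi$ is proper,
\eqref{eq:ambient} holds strictly with $a=0$ if $\theta'$ is large enough
and grows fast enough.
\end{proof}

\begin{corollary}\label{cor:symmetric}
In a simply connected symmetric space $N$, every closed cooriented immersion
with $P_1>0$ has a unique filling. The same holds for $P_1\ge0$ if and only
if $N$ is not the Riemannian product of a compact manifold with a manifold
of dimension one or two.
\end{corollary}

\begin{proof}
Write $N=N_+\times N_-$, where $N_+$ is of compact type and $(N_-,g_-)$ is
Cartan--Hadamard. Then $R_v\ge-Cg_-$ for some $C\ge0$. Let $\phi$ be half the
squared distance from a point in $N_-$, and put $f=e^{(C+1)\phi}$. Since
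$\nabla^2\phi\ge g_-$, we have $\nabla^2f+fR_v\ge fg_-$. Thus
\eqref{eq:ambient} holds with $a=0$, which proves the first assertion. It
holds strictly if $\dim N_-\ge3$, because then no $E$ is tangent to $N_+$.

If $N$ is not a product of the excluded kind, the only other case is that
$N=N_+$ has no two-dimensional factor. Here $R_v(X,X)=|[X,v]|^2$, so the
rank of $R_v$ is the dimension of the isotropy orbit of $v$. Suppose that
this dimension is at most one, and consider an irreducible factor in which
$v$ has a nonzero component. The orbit of that component is a point or a
circle, and it spans the tangent space of the factor. The connected isotropy
group then acts irreducibly through an abelian group, so the factor has
dimension at most two. This is excluded. Hence $R_v\ge0$ has rank at least
two, $\Ric_{n-1}>0$, and Theorem~\ref{thm:comparison}(ii) applies.

Conversely, let $N=\Sigma\times X$ with $\Sigma$ compact. If $X=\R$, then
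$\Sigma\times\{0\}$ is totally geodesic and not null-homologous. If
$\dim X=2$, a small convex disk in $X$ gives a doubled tube with $A\ge0$.
\end{proof}

\subsection{Cylinders}

Let $\Sigma^n$ be connected, let $J$ be an open interval, and equip
$N=\Sigma\times J$ with a metric $g_t+\lambda^2dt^2$, where $\lambda$ is a
positive function on $N$. No completeness is assumed. Let $\deg F$ be the
intersection number of $F$ with a vertical line, each transverse crossing
being counted with the sign of $\langle\nu,\partial_t\rangle$. When $g_t$
does not depend on $t$, the next theorem gives
\cite[Theorem~B]{AlencarBatista2026}.

\begin{theorem}\label{thm:cylinder}
Suppose that the slices $\Sigma\times\{t\}$, cooriented by $\partial_t$,
have $P_1\ge0$. Let $F$ be a closed cooriented immersion with $P_1>0$. Then
$\deg F\ge0$, and $F$ has a filling if and only if $\deg F=0$. The filling is
unique. It always exists if $\Sigma$ is noncompact or if $g_t$ does not
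depend on $t$.
\end{theorem}

\begin{proof}
The last assertion follows from the others. If $\Sigma$ is noncompact, some
vertical line misses $F(M)$. If $g_t$ is constant, we may reverse $t$, and
this changes the sign of $\deg F$.

\smallskip\noindent\emph{1. A complete model.}
Choose a compact connected set $Q=\Sigma_0\times[t_-,t_+]$ containing $F(M)$
in its interior. In a filling, the lifts of both vertical rays from any
point must end on $M$. So every filling maps into $Q$. Since fillings do not
depend on the metric, we may change the metric, and we may change $N$ away
from $Q$.

If $\Sigma$ is noncompact, replace it by the double of a compact connected
domain containing $\Sigma_0$ in its interior. Extend $g_t$ and $\lambda$
from a neighborhood of $Q$ to $\Sigma\times\R$, with $\lambda=1$ for large
$|t|$. Then replace $g_t$ by $e^\omega g_t$, where $\partial_t\omega>0$,
$\omega=\eta t$ near $Q$, and $\partial_t\omega$ is large wherever the
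extended slices fail to have $P_1\ge0$. This adds
$\partial_t\omega/(2\lambda)$ to the principal curvatures of the slices, and
for small $\eta>0$ it preserves $P_1>0$ on $M$. We may thus assume that
$\Sigma$ is closed, $J=\R$, $0<\lambda_0\le\lambda\le\lambda_1$, and all
slices have $P_1>0$. In particular, $N$ is complete.

\smallskip\noindent\emph{2. The weight.}
Let $\vartheta$ be the norm of the projection of $\nabla t$ to $E$. On each
compact set there are $c_1,C_1>0$ with
$\tr_E\nabla^2t\ge c_1-C_1\vartheta$. For $f=e^{\theta(t)}$ with
$\theta',\theta''\ge0$, this gives
$$
 f^{-1}\tr_E\nabla^2f\ge\theta'^2\vartheta^2+\theta'(c_1-C_1\vartheta)
 \ge c_1\theta'-C_1^2/4.
$$
Given $m>0$, we can therefore choose $\theta\ge0$ such that, for
$t\ge t_--1$, we have $\theta'\ge m$ and \eqref{eq:ambient} holds with
$a=0$. An upward vertical ray in $\{t\ge t_-\}$ has weighted length at most
$D=\lambda_1e^{-\theta(t_-)}/m$. A path from $\{t\ge t_-\}$ to
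$\{t=t_--1\}$ has weighted length at least
$\lambda_0e^{-\theta(t_-)}(e^m-1)/m$, which exceeds $3D$ for large $m$.
Proposition~\ref{prop:iteration} now gives a partial filling $W$ of depth
$3D$. It also gives uniqueness, since $d\le D$ on every filling.

\smallskip\noindent\emph{3. The bottom face.}
Let $w\in W$ satisfy $t\ge t_-$ and $d(w)<2D$. The lift of the upward ray
from $w$ stays in the compact set $\{d\le d(w)+D\}$, so it must end on $M$.
Hence $d(w)\le D$. It follows that $W_*=\{t\ge t_-,\ d\le D\}$ is compact
and relatively open in $\{t\ge t_-\}$. Its boundary consists of $M$ and a
finite covering of $\Sigma\times\{t_-\}$, with $j\ge0$ sheets.

Over a vertical line transverse to $F$, the manifold $W_*$ is a finite union
of intervals. Counting their upper and lower ends gives $j=\deg F$. Thus
$\deg F\ge0$, and $W_*$ is a filling when $\deg F=0$. The same count shows
that $\deg F=0$ whenever a filling exists.
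\end{proof}

\subsection{Scalar curvature}

Finally, we return to the hypersurfaces that motivated \cite{YouZhang2026}.

\begin{corollary}\label{cor:scalar}
Let $N$ be a complete Einstein manifold with $\Ric=\lambda g$ and
$\Ric_{n-1}\ge0$. Every closed immersed hypersurface with
$\Scal>(n-1)\lambda$ has a unit normal with $H>0$, and it has a unique
filling for that normal.
\end{corollary}

\begin{proof}
We argue as in \cite[Lemma~5.1]{YouZhang2026}. The Gauss equation gives
$H^2-|A|^2=\Scal-(n-1)\lambda>0$. The mean curvature vector therefore never
vanishes, and it determines a normal with $H>|A|$. Then $P_1>0$, and
Theorem~\ref{thm:comparison}(i) applies with $a=0$.
\end{proof}

This covers all closed hypersurfaces with $\Scal>n(n-1)$ in the unit sphere,
and all those with $\Scal>0$ in a complete flat manifold. In $\R^{n+1}$ it
gives another construction of the filling used in the proof of Yau's
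conjecture.

\begin{thebibliography}{99}

\bibitem{AlencarBatista2026}
H.~Alencar and M.~Batista, \emph{Hypersurfaces of constant scalar curvature
in spherical and hyperbolic products}, arXiv:2612.33625 (2026).

\bibitem{Andrews1994}
B.~Andrews, \emph{Contraction of convex hypersurfaces in Riemannian spaces},
J. Differential Geom. \textbf{39} (1994), 407--431.

\bibitem{Brendle2013}
S.~Brendle, \emph{Constant mean curvature surfaces in warped product
manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013),
247--269.

\bibitem{BrendleHuisken2017}
S.~Brendle and G.~Huisken, \emph{A fully nonlinear flow for two-convex
hypersurfaces in Riemannian manifolds}, Invent. Math. \textbf{210} (2017),
559--613.

\bibitem{CrokeKleiner1992}
C.~B. Croke and B.~Kleiner, \emph{A warped product splitting theorem}, Duke
Math. J. \textbf{67} (1992), 571--574.

\bibitem{Eschenburg1986}
J.-H. Eschenburg, \emph{Local convexity and nonnegative curvature---Gromov's
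proof of the sphere theorem}, Invent. Math. \textbf{84} (1986), 507--522.

\bibitem{Gromov1991}
M.~Gromov, \emph{Sign and geometric meaning of curvature}, Rend. Sem. Mat.
Fis. Milano \textbf{61} (1991), 9--123.

\bibitem{Gromov2014}
M.~Gromov, \emph{Plateau--Stein manifolds}, Cent. Eur. J. Math. \textbf{12}
(2014), 923--951.

\bibitem{HarveyLawson2013}
F.~R. Harvey and H.~B. Lawson, Jr., \emph{$p$-convexity,
$p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J.
\textbf{62} (2013), 149--169.

\bibitem{HuiskenSinestrari2009}
G.~Huisken and C.~Sinestrari, \emph{Mean curvature flow with surgeries of
two-convex hypersurfaces}, Invent. Math. \textbf{175} (2009), 137--221.

\bibitem{Kasue1983}
A.~Kasue, \emph{Ricci curvature, geodesics and some geometric properties of
Riemannian manifolds with boundary}, J. Math. Soc. Japan \textbf{35} (1983),
117--131.

\bibitem{Ros1987}
A.~Ros, \emph{Compact hypersurfaces with constant higher order mean
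curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{Rossi1965}
H.~Rossi, \emph{Attaching analytic spaces to an analytic space along a
pseudoconcave boundary}, Proc. Conf. Complex Analysis (Minneapolis, 1964),
Springer, Berlin, 1965, pp.~242--256.

\bibitem{Sha1986}
J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. \textbf{83}
(1986), 437--447.

\bibitem{Wu1987}
H.~Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math.
J. \textbf{36} (1987), 525--548.

\bibitem{YauYouZhang2026}
S.-T. Yau, J.~You, and H.~Zhang, \emph{Immersed hypersurfaces with
nonnegative first Newton transformation}, arXiv:2609.26665, revised version
(2026).

\bibitem{YouZhang2026}
J.~You and H.~Zhang, \emph{Immersed hypersurfaces with positive first Newton
transformation}, arXiv:2609.26665v1 (2026).

\end{thebibliography}

\end{document}
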